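# A short proof of the Geelen–Whittle theorem on inequivalent representations over prime fields

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Two representations of a matroid are *equivalent* if they differ by row operations and column scalings. Kahn [6] proved that 3-connected matroids have boundedly many inequivalent $GF(4)$-representations, and conjectured the same for every finite field. Oxley, Vertigan and Whittle [10] proved this for $GF(5)$ and disproved it for all larger fields. Over non-prime fields of order at least 9, even 4-connectivity does not suffice [2].

The best known results are the following theorems of Geelen and Whittle [4, Theorems 1.1, 1.3 and 12.1].

**Theorem 1.** *For every prime $p$ and every $k\ge5$ there is an integer $\gamma(k,p)$ such that every $k$-coherent matroid has at most $\gamma(k,p)$ inequivalent $GF(p)$-representations. In particular, every 4-connected matroid has at most $\gamma(5,p)$.*

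**Theorem 2.** *Let $F$ be a finite field, $k\ge5$ and $s\ge3$. The number of inequivalent $F$-representations of a $k$-coherent matroid with no $\Lambda_s$-minor is bounded in terms of $|F|$, $k$ and $s$.*

To my knowledge, their 175-page proof is the only one. **This paper gives a new and much shorter proof of both theorems.** It uses no result of [4]. Beyond elementary matroid theory, it needs only Ramsey's theorem and the five standard facts listed in Section 2.

The main change is that we never try to preserve $k$-coherence in minors. Instead we fix many representations of the original matroid and record how they differ on its minors. Sections 3 and 4 find a minor that is a long path of 2-sums of four-point lines with distinct cross ratios. Section 5 lifts such a path from a restriction to the whole matroid. Lifting twice, once in the dual, produces a large swirl-like flower.

Several ideas have precedents. The route through clonal pairs and swirls is that of [4], which also contains a version of Lemma 4. Section 3 adapts the totally free matroids of [3]. Treating several representations simultaneously is familiar from partial fields [11]. Ramsey arguments on matrices appear in [1], and the nested separations of Lemma 10 appear, for example, in [5].

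**Definitions.** A rank-$s$ *spike* consists of $s$ pairs, called legs, each forming a triangle with a common deleted point, the tip, such that any $j$ legs have rank $j+1$ for $0<j<s$. It is the *free spike* $\Lambda_s$ if every transversal of the legs is independent.

The following terms are from [9, 4]. A *flower* in a 3-connected matroid is a cyclically ordered partition into *petals* of size at least two, such that each petal and each union of two consecutive petals is 3-separating. A flower with at least four petals is *swirl-like* if:

- a union of petals is 3-separating exactly when the petals are consecutive; and
- $r(P)+r(Q)-r(P\cup Q)$ is 1 for consecutive petals $P,Q$, and 0 for other pairs.

Let $\mathrm{fcl}(X)$ be the smallest closed and coclosed set containing $X$. A 3-separation $(X,Y)$ is *non-sequential* if neither $\mathrm{fcl}(X)$ nor $\mathrm{fcl}(Y)$ is the ground set. Two 3-separations are equivalent if they give the same pair $\{\mathrm{fcl}(X),\mathrm{fcl}(Y)\}$. The *order* of a flower is the least number of petals in a flower that displays, as unions of petals, the same non-sequential 3-separations up to equivalence. A matroid is *$k$-coherent* if it is 3-connected and has no swirl-like flower of order at least $k$.

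## 2. Preliminaries

Fix a field $F$ with $q$ elements, a 3-connected matroid $M$, and a nonempty set $\Omega$ of pairwise inequivalent $F$-representations of $M$.

A *minor* means a minor of $M$ or $M^*$, together with the deletions and contractions producing it. Each $\rho\in\Omega$ induces a representation of every minor, also called $\rho$. When a representation is understood, we identify elements with vectors and write $\langle X\rangle$ for the span of $X$. The words *bounded* and *large* refer to thresholds depending only on $q$ and the stated parameters, never on $M$ or $\Omega$.

We use the following observation repeatedly.

**(R)** Two nonloops of a rank-2 minor that are non-parallel in some $\rho$ are non-parallel in every $\rho$. Such a minor has at most $q+1$ pairwise non-parallel nonloops.

The connectivity function
$$\lambda(X)=r(X)+r^*(X)-|X|=\dim(\langle X\rangle\cap\langle E-X\rangle)$$
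is submodular, self-dual and monotone under minors. Put $\kappa(I,J)=\min\{\lambda(X):I\subseteq X\subseteq E-J\}$. Call a 2-separation *big* if both sides have at least three elements. For (S1)–(S4) see [8].

- **(S1)** (Bixby–Coullard.) If $x\notin X\cup Y$, then $\lambda_{N\backslash x}(X)+\lambda_{N/x}(Y)\ge\lambda_N(X\cap Y)+\lambda_N(X\cup Y\cup x)-1$.
- **(S2)** (Tutte; Brylawski, Seymour.) If $N$ is connected, then $N\backslash x$ or $N/x$ is connected. The choice can be made to preserve a given connected minor avoiding $x$, with its representations. (If $N\backslash x$ is disconnected, none of its components spans $x$, so each is also a represented restriction of $N/x$.)
- **(S3)** (Bixby.) If $N$ is 3-connected, then $N\backslash x$ or $N/x$ has no big 2-separation.
- **(S4)** (Tutte's linking theorem.) If $x\notin I\cup J$, then deleting or contracting $x$ preserves $\kappa(I,J)$. Hence, if $|I|=|J|=\kappa(I,J)=2$, there is $C\subseteq E-(I\cup J)$ such that $I\cup C$ and $J\cup C$ are bases.
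- **(S5)** (Lemos–Oxley [7].) A connected matroid with at least two elements, whose circuits and cocircuits have at most $c$ and $c^*$ elements respectively, has at most $cc^*/2$ elements.

An element $e$ of a minor is *movable* if some $\rho,\sigma\in\Omega$, after replacement by equivalent representations of that minor, agree off $e$ and have $\rho(e),\sigma(e)$ independent. The span of these two vectors is a *track* of $e$. If $e\in\mathrm{cl}(X)-X$, then $\langle X\rangle$ contains the track. In particular, a movable element is parallel to no other element. *Comovable* means movable in the dual.

Two elements are *clones* if interchanging them is an automorphism. Equivalently, they lie in the same cyclic flats; equivalently, each set avoiding them spans both or neither. A *switch* is a pair $\{e,f\}$ of clones such that some $\rho,\sigma\in\Omega$, up to equivalence, agree off $e$ and satisfy
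$$\sigma(e)=\rho(e)+t\rho(f),\qquad t\ne0 .$$
The dual representations then agree off $f$, with $\sigma^*(f)=\rho^*(f)-t\rho^*(e)$. So a switch remains a switch in the dual and in every minor containing it. An independent pair of clones is a switch exactly when one of them has a track containing the other.

**Lemma 3.** *Let $I,J$ be disjoint sets in a minor $N$ with $|I|=|J|=\kappa(I,J)=2$. At most $q+1$ movable elements $e\notin I\cup J$ satisfy $\kappa_{N/e}(I,J)\le1$.*

*Proof.* Take $C$ as in (S4), so that $N/C$ has rank 2. Given $e$, take a partition $(X,Y)$ of $E-e$ with $I\subseteq X$, $J\subseteq Y$ and $\lambda_{N/e}(X)\le1$. Then both $X$ and $Y$ span $e$, and $T=\langle X\rangle\cap\langle Y\rangle$ has dimension 2. So $T$ is the track of $e$.

Any $v\in\langle I\rangle$ can be written as $v'+c_X+c_Y$ with $v'\in\langle J\rangle$, $c_X\in\langle C\cap X\rangle$ and $c_Y\in\langle C\cap Y\rangle$. Then $v-c_X\in T$. Thus $T$ maps isomorphically onto the quotient by $\langle C\rangle$, and $e$ is movable in $N/C$. Apply (R). ∎

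A family of disjoint clonal pairs is *linked* if $\kappa(L,L')=2$ for all distinct members $L,L'$. We will twice use the trivial fact that, given two bipartitions of a set into nonempty parts, some two points are separated by both.

**Lemma 4.** *A linked family in $N$ is linked in some minor of $N$ whose ground set is the union of the family.*

*Proof.* If $e,f$ are clones with $e\in X$ and $f\notin X$, then
$$\lambda(X-e)+\lambda(X\cup f)\le\lambda(X)+\lambda((X-e)\cup f)=2\lambda(X).$$
So failure to be linked is always witnessed by a set that splits no pair.

Let $x$ lie in no pair. Suppose that $X$ and $Y$ are such witnesses in $N\backslash x$ and $N/x$. After complementing $Y$ if necessary, one pair lies in $X\cap Y$ and another avoids $X\cup Y$. Then (S1) gives $2\ge3$. So we can remove $x$ and repeat. ∎

## 3. Many representations give many switches

**Proposition 5.** *If $|\Omega|$ is large in terms of $n$, then $M$ has a 3-connected minor with $n$ disjoint switches.*

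*Proof.* Let $W=W(N)$ be the union of the switches of a minor $N$. Call $N$ *tame* if it is 3-connected and each $e\notin W$ satisfies both of the following:

- if $N\backslash e$ has no big 2-separation, then $e$ is movable;
- if $N/e$ has no big 2-separation, then $e$ is comovable.

Take a minimal connected minor of $M$ that has no big 2-separation and on which the members of $\Omega$ remain pairwise inequivalent. It has no series or parallel pair, since we could remove one member. So it is 3-connected, and by minimality it is tame. It has many elements and is cosimple, so its corank is large.

Among tame minors of $M$ with this corank, let $N$ have the fewest elements. Then $|E(N)|$ is large; in particular it is at least 8.

**Claim 1.** *Every triangle and triad of $N$ lies in $W$.*

By duality, consider a triangle $T$. Call $x\in T$ *free* if every set avoiding $x$ that spans $x$ also spans $T$. An element of $T$ that is movable or has a clone is free. If all three elements are free, then they are clones. Any of them outside $W$ would be movable, by the argument below, and so would form a switch with another. It therefore suffices to show that every $z\in T-W$ is movable.

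Suppose $z$ is not. Then $N\backslash z$ has a big 2-separation $(X,Y)$, say with $|X|\ge4$. Neither side spans $z$, so $T=\{x,y,z\}$ with $x\in X$ and $y\in Y$. Since $x\in\mathrm{cl}(E-X)$ and $\lambda(X-x)\ge2=\lambda(X)$, we have $x\in\mathrm{cl}(X-x)$. So $x$ is not free, and by tameness $N\backslash x$ has a big 2-separation. But $(X-x,Y\cup z)$ is a big 2-separation of $N/x$, contrary to (S3).

**Claim 2.** *No $e\notin W$ has both $N\backslash e$ and $N/e$ 3-connected.*

Otherwise call such elements *candidates*, and choose a candidate $e$ lying in the fewest cyclic flats. We show that $N/e$ is tame, contrary to the choice of $N$.

Let $f\notin W(N/e)$. Then $f\notin W(N)$. Every big 2-separation of $N\backslash f$ or $N/f$ stays big when $e$ is contracted, since a three-element side containing $e$ would be a triangle or triad of $N$. Comovability survives contraction. So tameness can fail at $f$ only if $N\backslash f$ has no big 2-separation and $f$ has a track containing $e$.

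In that case $N\backslash f$ is 3-connected, by Claim 1. Suppose that $N/f$ has a 2-separation $(X,Y)$, with $e\in X$. Then $Y$ spans $f$ and hence $e$, giving a 2-separation of $N/e$. So $f$ is a candidate. Every cyclic flat containing $f$ contains $e$. By the choice of $e$, they are clones. Thus they form a switch, contrary to $e\notin W$. This proves the claim.

By the two claims, for each $e\notin W$ one of $N/e$ and $N\backslash e$ has a big 2-separation. By (S3) and tameness, $e$ is movable in the first case and comovable in the second.

**Claim 3.** *Each side of such a separation contains at least two elements of $W$.*

Take a minimal subset $X$ of that side with $|X|\ge3$ and $\lambda_N(X)\le2$. We show that $X\subseteq W$. Suppose $g\in X-W$. Then $|X|\ge4$, by Claim 1. Let $(Y,Z)$ be a big 2-separation of $N/g$ or $N\backslash g$.

Each of $X-g$, $E-X$, $Y$, $Z$ has at least three elements. So we may assume that $|X\cap Y|\ge2$ and $|Z-X|\ge2$. By submodularity, $X\cap Y$ and $(X\cap Y)\cup g$ are 3-separating. Minimality gives $|X\cap Y|=2$. Thus $g$ lies in a triangle or triad, contrary to Claim 1.

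Lemma 3 and its dual now give
$$|E(N)|\le|W|+2(q+1)|W|^4 .$$
So $W$ is large. Finally, if $2m\ge4$ elements are pairwise clones, Lemma 4 gives a uniform minor on them with rank and corank at least 2. By (R), its rank and corank are at most $q-1$. Hence clonal classes have bounded size, and many of them contain a switch. ∎

## 4. Many switches give a long chain

For a basis $B$, the *standard matrix* $A$ has rows $B$ and columns $E-B$. Its column $c$ expresses $c$ in terms of $B$. An *$m$-sandwich* consists of a basis, a row $a$, a column $b$, and $m$ disjoint switches $\{r_i,c_i\}$ avoiding $a$ and $b$, such that $r_i$ is a row, $c_i$ is a column, and $A_{ac_i}\neq0\neq A_{r_ib}$. This notion is self-dual.

A minor is *paired* if its ground set is partitioned into a linked family of at least two switches, called its *pairs*.

**Lemma 6.** *A paired minor $N$ with sufficiently many pairs, in terms of $m$, has a minor with an $m$-sandwich.*

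*Proof.* Let $\ell(N)$ be the largest number of pairs that all span the same line in some minor of $N$. An independent switch contains a movable element, so $\ell(N)\le q+1$. Assume that no minor of $N$ has an $m$-sandwich. We bound the number of pairs by induction on $\ell(N)+\ell(N^*)$.

To *compress* a pair is to contract one element and delete the other. Compress pairs $\{e_1,f_1\},\dots,\{e_h,f_h\}$ in turn, contracting the $e_i$, for as long as the result is paired. Let $N'$ be the final minor, with $t$ pairs and a basis $B'$. Consider the basis $B'\cup\{e_1,\dots,e_h\}$ of $N$.

Since $f_i\notin\mathrm{cl}\{e_1,\dots,e_i\}$, the fundamental circuit of $f_i$ meets $B'$ or contains some $e_j$ with $j>i$. In the latter case it spans the clone $f_j$, and so contains the support of column $f_j$. By downward induction, every column $f_i$ is nonzero in some row of $N'$. Dually, every row $e_i$ is nonzero in some column of $N'$. Hence $h<mt^2$. It remains to bound $t$, and we may assume $t\ge3$.

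Let $L=\{e,f\}$ be a pair of $N'$. Since $L$ cannot be compressed, the other pairs split into nonempty unions $Y,Z$ with
$$1\ge\lambda_{N'/e\backslash f}(Z)=\lambda_{N'}(Z)-[e\in\mathrm{cl}(Z)]-[f\in\mathrm{cl}^*(Z)],$$
where brackets denote indicators. The same holds for $Y$. No element of $L$ lies in the closure of one of these sets and the coclosure of the other. Therefore $\lambda(Y)=\lambda(Z)=2$, and
$$L\subseteq\mathrm{cl}(Y)\cap\mathrm{cl}(Z)\quad\text{or}\quad L\subseteq\mathrm{cl}^*(Y)\cap\mathrm{cl}^*(Z).$$
Call any $Y,Z$ with these last properties *sides* of $L$. Call two pairs *mates* if they span the same line in $N'$ or in its dual.

Every side contains a pair that has a mate. To see this, it suffices to show that an inclusion-minimal side $Z$ is a single pair. Otherwise take a pair $L_1\subset Z$, with sides $Y_1,Z_1$ named so that $X=Z\cap Z_1$ and $Y_1-Z$ are nonempty. Submodularity gives $\lambda(X)=\lambda(X\cup L_1)=2$. Up to duality $Y_1$ spans $L_1$, and then this equality forces $X$ to span $L_1$. So $X$ is a smaller side, a contradiction.

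If $\mu$ pairs have mates, Lemma 3 and its dual now give $t\le2(q+1)\mu^2$. By duality we may assume that at least $\mu/2$ pairs have a mate spanning the same line in $N'$. Choose at least $\mu/(2q+2)$ of these that span distinct lines. If fewer than two are chosen, we are done. Otherwise Lemma 4 gives a paired minor $N''$ on the chosen pairs.

Suppose that some chosen pairs span a common line in $N'/C\backslash D$. Their mates avoid $C$ and span that same line in $N'/C$. Hence $\ell(N'')<\ell(N)$, while $\ell((N'')^*)\le\ell(N^*)$. Induction bounds $\mu$, and hence $t$. ∎

A *bare chain* of length $n$ is a minor on $\{y,y'\}\cup L_1\cup\dots\cup L_n$, with *legs* $L_i=\{e_i,f_i\}$, that satisfies two conditions.

1. In each $\rho$, up to scaling, there is a basis $w_0,\dots,w_n$ of the space such that
$$y=w_0,\qquad e_i=w_i-\gamma_iw_{i-1},\qquad f_i=w_i-\alpha_i\gamma_iw_{i-1},\qquad y'=w_n,$$
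where $\gamma_i\ne0$ and $\alpha_i\notin\{0,1\}$.
2. The $\alpha_i$ are **pairwise distinct as functions $\Omega\to F$**.

The first condition says that the matroid is a 2-sum of $n$ copies of $U_{2,4}$ along a path, so it can be checked in one representation. The number $\alpha_i$ is a cross ratio of the $i$th copy. Both conditions are self-dual.

**Proposition 7.** *If $M$ has no $\Lambda_s$-minor and $|\Omega|$ is large in terms of $n$ and $s$, then $M$ has a bare chain of length $n$ as a minor.*

*Proof.* Proposition 5 and Lemmas 4 and 6 give a large sandwich in a minor of $M$. Fix one representation, scaled so that $A_{ac_i}=A_{r_ib}=1$. By Ramsey's theorem, pass to a submatrix with rows $a,r_1,\dots,r_m$ and columns $b,c_1,\dots,c_m$ in which
$$c_j=a+u\sum_{i<j}r_i+d\,r_j+v\sum_{i>j}r_i$$
for constants $u,d,v$. We may take $m=s$ if $u=v$, and $m=n+2$ otherwise. Put $w_j=a+u\sum_{i\le j}r_i+v\sum_{i>j}r_i$. Then
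$$w_j-w_{j-1}=(u-v)r_j,\qquad c_j=w_{j-1}+(d-v)r_j .$$

Suppose $u=v$. Every switch then spans $w=w_0$. No $c_j$ is parallel to $w$, since another switch would span $c_j$ but not its clone $r_j$. Contract $a$ if $u\ne0$, contract $b$ if $u=0$, and delete the other of the two. This makes $w$ parallel to $\sum r_i$, leaving a rank-$s$ spike whose legs are clonal pairs. A dependent transversal would be a circuit, and would therefore span every leg, which is impossible. So the spike is $\Lambda_s$, a contradiction.

Thus $u\ne v$, and $w_0,\dots,w_m$ is a basis. For $1<j<m$, the same argument with clones shows that $c_j$ is parallel to neither $w_{j-1}$ nor $w_j$. Deleting $a,b$ and contracting $r_1,r_m$ gives a minor satisfying condition 1, whose legs are switches. The two representations witnessing that the $i$th leg is a switch differ in $\alpha_i$ and in no other $\alpha_j$. So condition 2 holds. ∎

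## 5. Lifting chains

### Chains and bridges

A *chain* of length $n$ is a connected minor $N$ with a partition into *parts* $P_0,\dots,P_{n+1}$ such that:

- $\lambda(P_{\le i})=1$ for $0\le i\le n$, where $P_{\le i}=P_0\cup\dots\cup P_i$; and
- $N$ has a bare chain as a minor, with $y\in P_0$, $L_i\subseteq P_i$ and $y'\in P_{n+1}$.

The *joint* $w_i$ is a vector spanning $\langle P_{\le i}\rangle\cap\langle P_{>i}\rangle$. The *torso* of a part is that part together with its one or two adjacent joints. Thus $N$ is a 2-sum of its connected torsos, and minors can be taken torso by torso. Each inner torso has a $U_{2,4}$-minor on its leg and joints. So each part spans its joints, and the joints are independent.

The following operations produce chains.

- Take the dual, or reduce an inner part to its leg.
- Reduce an end part to any one of its elements, using (S2).
- Merge consecutive parts. Unwanted legs are compressed in the bare chain.
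- *Truncate.* For $1\le i\le n$, the set $L_i\cup P_{>i}$ lies in one component of $N/P_{<i}$, because contracting a point of $U_{2,4}$ leaves a connected matroid. This component is a chain with first part inside $P_i$, and it is a contraction of $N$. We can do the same at the other end, or with deletion in place of contraction.

A vector $v\in\langle N\rangle$ *touches* the index $i\in\{0,\dots,n\}$ if it is not spanned by the parts other than $P_i$ and $P_{i+1}$. Since $\langle P_{<i}\rangle\cap\langle P_{>i}\rangle=0$, induction on $j-i$ gives the first statement below. The second follows by applying the first at both ends.

**(T)** If $v$ touches no index in $[i,j]$, then $v\in\langle P_{<i}\cup P_{>j+1}\rangle$. If $v$ touches only indices strictly between $i$ and $j$, then $v\in\langle P_{i+1}\cup\dots\cup P_j\rangle$.

Now let the chain $N$ be a restriction of a minor $H$. A *bridge* is a component $K$ of $H/E(N)$. Its *attachment* is $\partial K=\langle K\rangle\cap\langle N\rangle$. For a union $Y$ of bridges, $\langle Y\rangle\cap\langle E(H)-Y\rangle$ is the sum of their attachments.

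A bridge $K$ *touches* $i$ if some vector of $\partial K$ does. Equivalently, after all other parts are contracted, $K$ lies in the same component as an element of $P_i\cup P_{i+1}$. In particular, this does not depend on the representation.

### Bridges touch few indices

**Lemma 8.** *If $H\backslash x$ is a chain that spans $x$, then $x$ touches boundedly many indices.*

*Proof.* Put $t=(q+1)^2+1$. If $x$ touches many indices, choose $t$ of them, away from the ends, so that the *windows* $P_i\cup P_{i+1}$ are separated by at least $t$ parts. Reduce the other inner parts to their legs, and the end parts to $y,y'$.

Work first in one representation. The space is the direct sum of the spans of the windows and of the remaining joints. In each window, $x$ has a nonzero component $x'$, since the other summands and everything contracted are spanned by parts outside that window.

Remove elements from each window, keeping its torso connected. By (S2), we can delete when possible and otherwise contract. However, never contract an element parallel to $x'$. Since one of two parallel elements can always be deleted, at most one element of the window survives. So the torso becomes a triangle or a parallel pair of joints, and $x'$ stays nonzero.

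The distinct joints now form a basis $u_0,\dots,u_h$, and consecutive joints are joined by a leg or by a single element. Write $x=\sum c_ju_j$. In each window, mark a joint with $c_j\ne0$.

Keep one element of each leg, and now consider all $\rho\in\Omega$. The element $z_j$ joining $u_{j-1}$ and $u_j$ is a multiple of some $u_j-\gamma_ju_{j-1}$. Put $\psi_j=\gamma_1\cdots\gamma_j$, $z_0=y$ and $z_{h+1}=y'$. Scale so that
$$z_0=u_0,\qquad z_j=u_j/\psi_j-u_{j-1}/\psi_{j-1},\qquad z_{h+1}=-u_h/\psi_h .$$
The relations among the $z_j$ and $x$ are spanned by
$$\sum z_j=0\quad\text{and}\quad\sum\tau_jz_j=x,\qquad\text{where }\tau_j-\tau_{j+1}=c_j\psi_j .$$
So $z_j$ has coordinates $(1,\tau_j)$ in the rank-2 dual. By (R), each marked $c_j$ is nowhere zero on $\Omega$, and there are at most $q+1$ distinct functions $\tau_j$. Hence there are fewer than $t$ distinct functions $c_j\psi_j$.

But keeping $f_i$ instead of $e_i$ multiplies all later $\psi_j$ by $\alpha_i$, and each gap between windows offers $t$ distinct functions $\alpha_i$. Working from left to right, make one such replacement in each gap so that the next marked $c_j\psi_j$ differs from all earlier marked ones. This gives $t$ distinct functions, a contradiction. ∎

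**Lemma 9.** *Let a chain $N$ be a restriction of a minor $H$.*

*(a) Each bridge touches boundedly many indices.*

*(b) For each $i$, the bridges touching an index at most $i$ together touch boundedly many indices greater than $i$. The same holds with the order reversed.*

*Proof.* (a) Suppose that $K$ touches many indices. Regard $K$ as a matroid, namely a component of $H/E(N)$. A linear relation $c$ of $K$ gives a vector $v(c)=\sum_{x\in K}c_xx$ of $\partial K$, and all vectors of $\partial K$ arise in this way. If $c$ is supported on a circuit, then $v(c)$ touches boundedly many indices: contract all but one element of the circuit and apply Lemma 8.

Remove elements from $K$ for as long as it remains a bridge touching the same indices. Since $\partial K$ is spanned by at most $|K|$ vectors coming from circuits, $K$ is still large.

Let $x\in K$. Contracting $x$ does not change the attachment, so $K/x$ is disconnected. Hence $K\backslash x$ is connected, and it must lose an index $i(x)$. Thus $v(c)$ touches $i(x)$ exactly when $c_x\ne0$. The indices $i(x)$ are distinct, since otherwise two elements would be in series, and contracting one would keep $K$ connected.

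It follows that the circuits of $K$ have bounded size. By (S5), $K$ has a large cocircuit $\{x_0,\dots,x_m\}$. Contract a basis of its complement in $K$, and delete everything else outside $N$ and this cocircuit. After scaling, $v_j=x_j-x_0$ lies in $\langle N\rangle$. It touches $i_j=i(x_j)$, and boundedly many indices in all. Assume $i_1<\dots<i_m$.

Colour each triple $j<k<l$ by whether $v_j$ touches an index in $[i_k,i_l]$, and by whether $v_l$ touches an index in $[i_j,i_k]$. On a large homogeneous set, both answers must be no. Pass to such a set, away from the ends, and renumber. Truncate the chain by contraction, so that its indices run from $i_1$ to $i_m$. For $3\le j\le m-2$, the vector $v_j$ still touches $i_j$, and it now touches only indices strictly between $i_{j-1}$ and $i_{j+1}$.

Keep this chain, $x_0$, and the $x_j$ with $j$ even and $3\le j\le m-2$. Call the result $H'$. By (T), $H'/x_0$ is a chain in which each set
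$$P_{i_{j-1}+1}\cup\dots\cup P_{i_{j+1}}\cup\{x_j\}$$
is a part. Each of these parts spans $x_0$ in $H'$, and $x_0$ is not a loop. So in $(H')^*$ the element $x_0$ is spanned by the dual chain and touches many indices. This contradicts Lemma 8.

(b) We may assume $i+3\le n$. Truncate $N$ by deletion to a chain $N'$ with first part inside $P_{i+3}$. The set $P_{\le i+1}$ lies in one component of $N/P_{\ge i+3}$, and hence in one bridge $K'$ of $N'$.

By the description of touching in terms of components, $K'$ contains every bridge of $N$ that touches an index at most $i$. For the same reason, $K'$ touches each index at least $i+4$ that such a bridge touches. Apply (a) to $K'$. ∎

### Local bridges leave a 2-separation

A bridge is *local* if its attachment lies in the span of three consecutive parts.

**Lemma 10.** *Let a sufficiently long chain $N$ be a restriction of a minor $H$, with all bridges local. Then $\kappa_H(P_0,P_{n+1})\le1$.*

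*Proof.* Suppose not. In either argument, $\kappa$ is a matroid rank function. So there are two-element sets $I\subseteq P_0$ and $J\subseteq P_{n+1}$ with $\kappa(I,J)=2$.

**Step 1: nested separations.** By (S4), remove the elements not spanned by $N$ one at a time, preserving $\kappa(I,J)$. This keeps $N$ as a restriction and keeps the bridges local. Then delete further elements outside $N$ for as long as $\kappa(I,J)=2$.

Let $D=E(H)-E(N)$. Each $d\in D$ is spanned by some $P_{i-1}\cup P_i\cup P_{i+1}$; fix such an $i$, the *centre* of $d$. Choose a maximal set $X_d$ with
$$I\subseteq X_d\subseteq E(H)-J-d,\qquad\lambda_{H\backslash d}(X_d)\le1 .$$
Neither side of this separation spans $d$. Put $Y=X_d\cap E(N)$. Since $N$ is connected and spanning, $Y$ spans $X_d$.

For $y\in P_{<l}$ and $y'\in P_{>l}$, the chain has a $U_{2,4}$-minor on $L_l\cup\{y,y'\}$. So $Y$ cannot contain exactly two of these four elements. Taking $y\in I$ and $y'\in J$ shows that $Y$ contains or avoids $L_l$. In the first case, varying $y$ gives $P_{<l}\subseteq Y$. In the second, varying $y'$ gives $Y\subseteq P_{\le l}$. Applying this with $l=i\pm2$, we get
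$$P_{\le i-3}\subseteq Y\subseteq P_{\le i+2}\qquad(3\le i\le n-2).$$

For every $l$, some element of $D$ is spanned by neither $P_{\le l}$ nor $P_{>l}$. Its centre is $l$ or $l+1$. So we can choose many elements $d_1,d_2,\dots$ whose centres are away from the ends and increase by at least 10 each time. Write $X_j=X_{d_j}$. The inclusions above and maximality give $X_j\cup d_j\subseteq X_{j+1}$. Also $X_{j+1}-X_j$ contains an inner part.

Choose a bare chain minor $S$ of $N$, with ends in $I$ and $J$, that has one leg in each $X_{3j+1}-X_{3j}$ and no other legs.

**Step 2: a matrix.** Remove elements outside $I\cup J\cup D\cup E(S)$ for as long as $\kappa(I,J)=2$ and $H\backslash D$ remains connected with $S$ as a minor. Keep the same names for the resulting matroid and sets. Then $H\backslash D$ still spans $H$. By (S2), each element $z$ outside $I$, $J$ and the legs of $S$ lowers $\kappa(I,J)$ when removed in one of the two ways.

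The sets $X$ with $I\subseteq X\subseteq E(H)-J$ and $\lambda(X)=2$ are closed under union and intersection. Take a maximal nested family of them containing every $X_j$ and $X_j\cup d_j$. Its successive differences, preceded by $I$ and followed by $J$, partition $E(H)$ into *blocks*.

For each $z$ as above, the lattice contains two sets differing only in $z$. By maximality, no member of the lattice splits a block, so $\{z\}$ is a block. Hence each inner block is a singleton or a leg of $S$.

Take $C$ as in (S4), and let $A$ be the standard matrix for $B=I\cup C$. Then $A[I,J]$ is invertible, and all elements of $D$ are rows. Put
$$\pi_c=A[I,c],\qquad\varphi_r=A[r,J]\,A[I,J]^{-1}.$$
For $X$ in the nested family,
$$2=\lambda(X)=\operatorname{rank}A[B\cap X,\,E-B-X]+\operatorname{rank}A[B-X,\,X-B].$$
The first submatrix contains $A[I,J]$. So, for a row $r$ and a column $c$ in different blocks,
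$$A_{rc}=\begin{cases}\varphi_r\pi_c&\text{if $r$ precedes $c$,}\\0&\text{otherwise.}\end{cases}\tag{1}$$
All $\pi_c$ and $\varphi_r$ are nonzero, since $H$ has no loops or coloops and each leg has $\lambda=2$.

In each $\rho$, scale the inner columns and rows so that parallel vectors $\pi_c$ are equal, and likewise for the $\varphi_r$. By (R) and its dual, only boundedly many functions $\pi_c$ and $\varphi_r$ on $\Omega$ occur. So the entries in (1) give boundedly many functions on $\Omega$.

If $A$ has $t$ distinct entries, as functions, then there are at most $q^t$ matrices $A(\rho)$. These determine the cross ratios of $S$, so $S$ has at most $q^{q^t}$ distinct functions $\alpha_j$. Hence $t$ is large.

We can therefore select many blocks $\{r_j,c_j\}$ that have the same $\varphi_{r_j}=\varphi$ and $\pi_{c_j}=\pi$, but pairwise distinct functions $\delta_j=A_{r_jc_j}$. Discard the at most two for which $\delta_j$ or $\delta_j-\varphi\pi$ is identically zero. Up to nonzero factors these are subdeterminants of $A$, so for the remaining blocks they are nowhere zero.

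Call a column $c$ *oblique* if $\pi_c$ is not parallel to $\pi$ and $\varphi\pi_c\ne0$. Call a row $r$ *oblique* if $\varphi_r$ is not parallel to $\varphi$ and $\varphi_r\pi\ne0$. For elements between selected blocks, these conditions do not depend on $\rho$, by (R) and (1).

**Step 3: there is an oblique row or column between any two selected blocks.** Between them lies a run of singleton blocks containing three elements of $D$. Suppose that nothing in this run is oblique, and work in one representation.

Each $\varphi_r$ in the run is parallel to $\varphi$ or annihilates $\pi$. So two of the three elements of $D$, say $d$ before $d'$, have $\varphi_d=\varphi_{d'}=\theta$. Among the elements strictly between $d$ and $d'$, let $Z$ consist of the rows with $\varphi_r=\theta$ and the columns with $\theta\pi_c\ne0$.

If $\theta$ is parallel to $\varphi$, then each column of $Z$ has $\pi_c$ parallel to $\pi$. Otherwise $\theta\pi=0$, and each has $\pi_c\in\ker\varphi$. In both cases these columns have the same $\pi_c$, and it is annihilated by every $\varphi_r\ne\theta$ in the run.

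Let $U$ be the proper subspace of $F^B$ in which the coordinates at $d$, $d'$ and the rows of $Z$ are all equal. By (1), $U$ contains every element outside $Z\cup\{d,d'\}$. Also by (1), modulo $\langle Z\cap B\rangle$, the columns of $Z$ all equal one vector that is nonzero at $d$ and zero at $d'$. Hence $\langle Z\rangle\cap U=0$.

So $H\backslash\{d,d'\}$ is disconnected if $Z\ne\emptyset$, and fails to span $H$ if $Z=\emptyset$. Both are impossible, since $H\backslash D$ is connected and spanning and $H$ has no loops.

**Step 4: a long line.** The situation in Steps 2 and 3 is symmetric under transposing $A$ and reversing the order. So we may assume that there are $q+2$ oblique columns in singleton blocks, with at least $q+2$ selected blocks before the first and between any two.

By (1), pivoting on the entry $(r_j,c_j)$ leaves earlier columns and later rows unchanged. On the $I$-coordinates of later columns it acts by the map
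$$h_j(v)=v-\frac{\varphi v}{\delta_j}\,\pi ,$$
which is invertible because $\delta_j\ne\varphi\pi$ in every $\rho$. Successive pivots from left to right act by $h_{j_1}h_{j_2}\cdots$.

For an oblique column $c$, the vectors $h_j(\pi_c)$ define pairwise distinct functions from $\Omega$ to the projective line. This remains true after applying any composite of earlier pivots. So, working from left to right, we can make one pivot before each of our $q+2$ columns so that its function differs from those of all the earlier ones.

Now contract the resulting basis except for $I$. This gives a rank-2 minor with $q+2$ pairwise non-parallel nonloops, contrary to (R). ∎

### The lifting step

**Proposition 11.** *Let $G$ be a connected minor having a chain as a restriction, and let $m\ge3$. If the chain is long enough in terms of $m$, then:*

*(a) $G$ has a restriction that is a chain $(Q_0,\dots,Q_{m+1})$ with $\lambda_G(Q_i\cup\dots\cup Q_j)\le2$ for all $1\le i\le j\le m$; and*

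*(b) $G$ has a contraction that is a chain of length $m-2$.*

*Proof.* Colour each triple $i<j<l$ of indices by the answers to two questions.

- Does some bridge touch both an index at most $i$ and an index in $[j,l]$?
- Does some bridge touch both an index in $[i,j]$ and an index at least $l$?

Take a large homogeneous set $i_0<\dots<i_{h+1}$. By Lemma 9(b), both answers are no. So for $1\le j<h$, a bridge touching an index in $[i_j,i_{j+1}]$ touches only indices strictly between $i_{j-1}$ and $i_{j+2}$.

Merge parts so that only the joints with indices $i_1,\dots,i_h$ remain, and call the new parts $P_0,P_1,\dots$. By (T), each bridge that touched an index in $[i_1,i_h]$ is now local. Every other bridge has its attachment in the span of the two end parts. Let $H$ be the chain together with the bridges of the first kind, and put $Y=E(G)-E(H)$. Then $H$ is connected, and $\langle Y\rangle\cap\langle H\rangle$ lies in the span of the end parts.

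Let $c$ be a length sufficient for Lemma 10. Merging parts at both ends gives $\kappa_H(P_{\le i},P_{>i+c})\le1$. For $0\le j\le m$, choose a set $X_j$ witnessing this with $i=j(c+1)$. By submodularity and the connectivity of $H$, we may replace $X_j$ by $X_0\cup\dots\cup X_j$.

Put $Q_0=X_0$, $Q_j=X_j-X_{j-1}$ and $Q_{m+1}=E(H)-X_m$. Each inner $Q_j$ contains $P_{j(c+1)}$, so this partition makes $H$ a chain. Moreover
$$\langle Y\rangle\cap\langle H\rangle\subseteq\langle Q_0\cup Q_{m+1}\rangle .$$
Hence $\lambda_G$ and $\lambda_H$ agree on unions of inner parts, which gives (a). Also $G/(Y\cup Q_0\cup Q_{m+1})=H/(Q_0\cup Q_{m+1})$, with the same representations. So truncation gives (b). ∎

## 6. Proofs of the theorems

*Proof of Theorem 2.* Let $M$ be 3-connected with no $\Lambda_s$-minor, and let $|\Omega|$ be large. We show that $M$ is not $k$-coherent.

By Proposition 7 and duality, $M^*$ has a long bare chain $M^*/C\backslash D$. The component of $M^*/C$ containing it is a connected contraction of $M^*$ having this chain as a restriction. By Proposition 11(b), $M^*$ has a long chain as a contraction. So $M$ has a long chain as a restriction.

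Apply Proposition 11(a) to $M$ with $m=2^k+3$. Let $w_0,\dots,w_m$ be the joints of the resulting chain, and put $R=E(M)-(Q_1\cup\dots\cup Q_m)$. Every consecutive union in the cyclic partition $(R,Q_1,\dots,Q_m)$ is 3-separating. This already shows that $M$ is not 4-connected.

The span of $Q_i$ meets the span of its complement in $\langle w_{i-1},w_i\rangle$. For $R$, the corresponding intersection is $\langle w_m,w_0\rangle$. So the spans of two petals meet in dimension 1 if the petals are consecutive, and in dimension 0 otherwise. A non-consecutive union shares at least four independent joints with its complement. Thus the partition is a swirl-like flower.

It remains to bound its order from below. Let $S$ be the bare chain belonging to $(Q_0,\dots,Q_{m+1})$. For $3\le j\le m-1$, put $Z_j=Q_2\cup\dots\cup Q_j$. In $S$, both $L_2\cup\dots\cup L_j$ and its complement are closed. So moving any one element across this separation raises $\lambda_S$ from 2 to 3.

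A full closure in $M$ is reached by adding elements one at a time without increasing $\lambda_M$. By monotonicity of $\lambda$, neither $Z_j$ nor its complement gains an element of $S$ in this process. The sets $Z_j$ therefore give $2^k$ pairwise inequivalent non-sequential 3-separations. A flower with fewer than $k$ petals cannot display that many. So our flower has order at least $k$. ∎

*Proof of Theorem 1.* By Theorem 2, it suffices to show that $\Lambda_s$ is not $GF(p)$-representable for $s=p^2$. This is known [3]; here is the short argument.

In a representation, the lines spanned by the legs meet pairwise and no three are coplanar. So they pass through one point $w$. After scaling, the legs are $\{r_i,c_i\}$, where the $r_i$ form a basis, $w=\sum r_i$, and $c_i=w+t_ir_i$ with $t_i\ne0$.

Some value occurs at least $p-1$ times among the $t_i$. Since $p$ is prime, there is a set $I$ with $\sum_{i\in I}1/t_i=-1$. Then
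$$\sum_{i\in I}c_i/t_i+\sum_{i\notin I}r_i=0 .$$
This gives a dependent transversal, a contradiction. ∎
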